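\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\begin{document}

\title[Focus-focus singularities]{Focus-focus singularities in every differentiability class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integrable Hamiltonian system, focus-focus singularity, affine structure, plane curve, moduli.}
\subjclass[2020]{37J35, 53D20, 58K40}

\begin{abstract}
We classify focus-focus singularities with $n$ singular points up to bi-Lipschitz equivalence, and up to $C^r$ equivalence for every $r$, with or without the symplectic form. A generic singularity with $n\ge2$ has exactly $(n-1)^2$ smooth moduli, and its $C^{2n-3}$ type determines its smooth type. This proves, in a sharp form, a conjecture of Bolsinov and Izosimov.
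\end{abstract}
\maketitle

\section{Introduction}

Zung \cite{Zung} showed that the number $n$ of singular points on a stable focus-focus leaf determines the nearby Lagrangian foliation up to homeomorphism (see also \cite{Matveev}). It also determines the affine structure of the orbit space, and hence the monodromy. For $n\ge2$ the homeomorphism cannot always be made smooth \cite{Zung2,Izosimov}. Bolsinov and Izosimov \cite{BI} identified the smooth types with the orbits of an infinite-dimensional group. They found $2n-3$ invariants of first order and settled the generic case for $n=2$. They conjectured \cite[Remark 3.26]{BI} that for every $n$ a generic singularity has finitely many smooth invariants, all of some bounded order. The $C^\infty$ symplectic classification is due to V\~u Ng\d{o}c \cite{VN} for $n=1$ and to Pelayo and Tang \cite{PT} in general.

In this note we fill in the whole scale between the topological and the $C^\infty$ classifications, for systems with two degrees of freedom. Each singular point gives a formal curve in the complexified orbit space. The $C^r$ type is the configuration of these $n$ curves up to order $\lceil r/2\rceil$, while the bi-Lipschitz type depends on $n$ alone (Proposition \ref{prop:smooth}). We deduce the conjecture of \cite{BI}, with the exact number $(n-1)^2$ of moduli and the optimal class $C^{2n-3}$. We also find all the finitely determined singularities (Propositions \ref{prop:moduli} and \ref{prop:finite}).

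We then return to the affine structure. The isomorphism given by Zung's theorem can always be chosen of class $C^1$ (Corollary \ref{cor:affine}). There are exactly $2n-2$ numerical obstructions to realizing such an isomorphism by a homeomorphism of the phase spaces which is symplectic outside the singular leaf. This is the case $r=0$ of Proposition \ref{prop:symp}, which gives the symplectic classification in every class $C^r$.

\section{Local structure}

All systems are $C^\infty$. Let ${\bf F}:(M^4,\omega)\to\R^2$ be the moment map of a Poisson $\R^2$ action. Let $N$ be a compact leaf whose singular points are $n\ge1$ non-degenerate focus-focus points. We work with germs along $N$, and denote the orbit space by $(B,0)$. A covector $\alpha\in T^*_cB$ acts on the leaf over $c$ by the time one flow of $f\circ{\bf F}$, where $df(c)=\alpha$. We write this action as $p\mapsto\alpha\cdot p$.

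By Eliasson's theorem \cite{Eliasson,Chaperon,VW}, near each singular point there are complex-valued coordinates $(u,v)$, and there is a complex-valued coordinate $z=g(c)$ on $B$, such that
$$\omega=\re\,du\wedge dv,\qquad g\circ{\bf F}=uv .$$
With a suitable sign convention,
\begin{equation}\label{eq:flow}
\re(\zeta\,dz)\cdot(u,v)=(e^\zeta u,e^{-\zeta}v)\qquad(\zeta\in\C).
\end{equation}
In particular $\im z$ generates an ${\bf S}^1$ action. The symplectic maps $(-v,u)$ and $(\bar u,\bar v)$ allow us to replace $g$ by $\pm g$ or $\pm\bar g$.

The following notation will be used in $\C^2$ and in $B$. Let $f(w)$ be smooth in a punctured neighborhood of $0$, and put $L=\log(1/|w|)$. We write $f\in\cO(d,p)$ if
$$|\partial^\nu f|\le C_\nu|w|^{d-|\nu|}L^p\quad\text{for all multi-indices }\nu .$$
The indices add under products. A smooth function which is $O(|w|^d)$ lies in $\cO(d,0)$. For an integer $d\ge0$, a function in $\cO(d,-1)$ extends to a $C^d$ function with zero $d$-jet. The same is therefore true in $\cO(d+1,0)$ and $\cO(d+1,1)$.

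A {\it lift} of a germ $\psi:(\C,0)\to(\C,0)$ is a germ of homeomorphism $\Psi=(f,h)$ of $(\C^2,0)$ with $fh=\psi(uv)$. The $C^\infty$ lifts were studied in \cite{BI}, and the proof of a) below is a truncated form of the argument given there.

\begin{prop}\label{prop:lift}
Let $\psi$ be an orientation-preserving germ of diffeomorphism of $(\C,0)$.\\
a) Let $1\le r<\infty$. If $\psi$ and one of its lifts are $C^r$ diffeomorphisms, then the Taylor polynomial of $\psi$ of degree $\lceil r/2\rceil$ is divisible by $z$.\\
b) If $\psi$ is smooth, it has a bi-Lipschitz ${\bf S}^1$-equivariant lift which is a smooth diffeomorphism outside $0$ and maps each axis linearly to itself. If the $k$-jet of $\psi$ is divisible by $z$, where $1\le k\le\infty$, this lift can be chosen to be a $C^{2k}$ diffeomorphism.
\end{prop}

{\it Proof}. a) Put $k=\lceil r/2\rceil$ and $w=(u,v)$. Let $f_r,h_r,\psi_k$ be the Taylor polynomials of the indicated degrees. We have $fh=f_rh_r+o(|w|^{r+1})$ and $2k\le r+1$. Hence $f_rh_r$ and $\psi_k(uv)$ agree up to degree $2k$, as polynomials in four independent variables $u,v,\bar u,\bar v$.

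Their quadratic part is $a\,uv+b\,\bar u\bar v$ with $|a|>|b|$. It is a product of two linear forms, so $b=0$. After exchanging $f$ and $h$ if necessary, the linear part of $h_r$ is a non-zero multiple of $v$. Suppose that $\psi_k$ contains a monomial $\bar z^m$, and take $m$ minimal. Put $u=0$. The lowest homogeneous part of $f_rh_r$ is then a non-zero multiple of $(\bar u\bar v)^m$. But it is divisible by the linear part of $h_r$, a contradiction.

b) Consider first $\psi(z)=z+R(z)$. Put $\varrho=|u|^2+|v|^2$, $z=uv$, and
$$\Psi(u,v)=(u+\mu\bar v,\;v+\mu\bar u),\qquad
\mu=\frac{R(z)}{\varrho}\cdot\frac{2}{1+\sqrt{1+4\bar zR(z)/\varrho^2}} .$$
Then $\mu\varrho+\mu^2\bar z=R(z)$, so the product of the two components is $\psi(uv)$. The map $\Psi$ is equivariant, and is the identity on the axes.

If $R=O(|z|^{k+1})$ with $k\ge1$, then $\mu\in\cO(2k,0)$ and $\Psi-\id\in\cO(2k+1,0)$. So $\Psi$ is a $C^{2k}$ diffeomorphism, and it is smooth if $R$ is flat. If $R$ is $\R$-linear and small, then $\Psi-\id$ is homogeneous of degree one with a small Lipschitz constant, so $\Psi$ is bi-Lipschitz.

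Since $GL^+(2,\R)$ is connected, every $\psi$ is a composition of maps of these two kinds. This proves the first assertion. If the $k$-jet of $\psi$ is divisible by $z$, then $\psi=\psi_1\circ\psi_2$. Here $\psi_1=z\,e(z)$ with $e$ smooth and $e(0)\ne0$, and $\psi_2=z+O(|z|^{k+1})$. (For $k=\infty$ use Borel's theorem; then $\psi_2-z$ is flat.) The map $\psi_1$ has the smooth lift $(u,v\,e(uv))$. $\square$

\section{Stable case: curves and smooth classification}

We recall two facts from \cite{Zung}. First, $N$ is a closed chain of $n$ singular points joined by $n$ cylindrical orbits. Second, the local ${\bf S}^1$ actions come, up to direction, from a single action near $N$. Its Hamiltonian $y$, with $y(0)=0$, is a smooth function on $B$.

A {\it marking} of $N$ is a choice of the sign of $y$, of an orientation of $B$, and of a singular point $p_1$. There are $4n$ markings. Given one, complete $y$ to positively oriented coordinates $c=(x,y)$ centered at $0$. We can choose the normal coordinates at each singular point $p_j$ so that
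$$g_j=G_j+iy,\qquad G_j\ \text{real},\qquad a_j:=\partial_xG_j(0)>0 .$$
By (\ref{eq:flow}), the flow of $x$ on $N$ leaves $p_j$ along the $u$-axis. It runs through a cylinder $C_j$, and enters the next point along its $v$-axis. We number the points so that this next point is $p_{j+1}$, with $j$ taken modulo $n$.

Now let $x,y$ take complex values in the Taylor series of $g_j$. The equation $g_j=0$ defines a formal curve
$$\Gamma_j:\quad y=\gamma_j(x)=t_jx+s_jx^2+\cdots\in\C[[x]],\qquad \im t_j>0 .$$
Every $n$-tuple of such curves occurs. Indeed, every tuple of real series $G_j$ with $G_j(0)=0$ and $a_j>0$ comes from an integrable system \cite{PT}. If $\Gamma_j$ is written as $x=\xi(y)+i\eta(y)$ with $\xi,\eta$ real, we may take $G_j=y(\xi(y)-x)/\eta(y)$.

Let $1\le k\le\infty$. Two tuples $(\Gamma_j)$ and $(\Gamma'_j)$ are {\it $k$-equivalent} if some real orientation-preserving formal diffeomorphism $\psi$ takes each $\Gamma_j$ to a curve with the same $k$-jet as $\Gamma'_j$. This says that $g'_j\circ\psi$ vanishes to order $k+1$ on $\Gamma_j$. In the coordinates $z=g_j$ and $\bar z$, the curve $\Gamma_j$ is $\{z=0\}$. So the condition can be rewritten as
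\begin{equation}\label{eq:div}
\text{the $k$-jet of each }\psi_j=g'_j\circ\psi\circ g_j^{-1}\text{ is divisible by }z .
\end{equation}

An {\it equivalence} between two singularities $N$ and $N'$ is a germ of homeomorphism $\Psi:(M,N)\to(M',N')$ such that ${\bf F}'\circ\Psi=\psi\circ{\bf F}$ for some $\psi:B\to B'$. It is {\it of class $C^r$} if $\Psi$ and $\Psi^{-1}$ are. Then $\psi$ and $\psi^{-1}$ are also $C^r$, because the moment maps have smooth sections through the cylinders.

\begin{prop}\label{prop:smooth}
Let $N$ and $N'$ both have $n$ singular points.\\
i) There is a bi-Lipschitz equivalence between them which is a smooth diffeomorphism outside the singular points.\\
ii) Let $1\le r\le\infty$. They are $C^r$ equivalent if and only if, for some markings, their tuples of curves are $\lceil r/2\rceil$-equivalent.
\end{prop}

{\it Proof}. Let $\Psi$ be an equivalence of class $C^r$, and mark $N$ arbitrarily. Reversing the sign of $y'$ while keeping the orientation of $B'$ reverses the cyclic order of the points $p'_j$. So we can mark $N'$ in such a way that $\psi$ preserves orientation and $\Psi(p_j)=p'_j$. Near $p_j$ the map $\Psi$ is a lift of $\psi_j$, and Proposition \ref{prop:lift} a) gives (\ref{eq:div}) with $k=\lceil r/2\rceil$. This proves the necessity in ii).

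Conversely, choose a smooth orientation-preserving $\psi$. In case i) it is arbitrary, and in case ii) we require (\ref{eq:div}). Proposition \ref{prop:lift} b) gives lifts $\Psi_j$ of the $\psi_j$ with the required regularity. It remains to join them along the cylinders.

Let $\sigma$ be a section through $C_j$. The map $(s,\theta,c)\mapsto(s\,dx+\theta\,dy)\cdot\sigma(c)$ gives coordinates in $\R\times{\bf S}^1\times B$ near any compact part of $C_j$. Choose such coordinates for $C'_j$ too. Take $s_0\ll0\ll s_1$. By equivariance, both $\Psi_j$ near $s=s_0$ and $\Psi_{j+1}$ near $s=s_1$ have the form
$$(s,\theta,c)\mapsto\big(f(s,c),\,\theta+\varphi(s,c),\,\psi(c)\big).$$
Their behavior on the axes shows that $\partial_sf>0$ and $f(s_0,0)<f(s_1,0)$. Hence $f$ and $\varphi$ extend smoothly over $s_0\le s\le s_1$, for small $c$, with $\partial_sf>0$.

We obtain a map covering $\psi$, which is a local homeomorphism at each point of $N$ and a bijection from $N$ to $N'$. As $N$ is compact, it is a homeomorphism between neighborhoods. It coincides with $\Psi_j$ near $p_j$, and is a smooth local diffeomorphism elsewhere. $\square$

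\section{Finite determinacy and moduli}

In this section $n\ge2$. Let $\cP_d$ be the space of real polynomials in $t$ of degree at most $d$, with $\cP_{-1}=0$. For $m\ge1$ consider the real linear map
$$\ell_m:\cP_{m+1}\oplus\cP_{m-2}\to\C^n,\qquad \ell_m(P,Q)=\big(P(t_j)-s_jQ(t_j)\big)_{j=1,\dots,n}.$$
Its source has dimension $2m+1$. We call the tuple $(\Gamma_j)$, or the singularity, {\it generic} if the $t_j$ are distinct and $\ell_{n-1}$ is injective.

This is a Zariski open condition on the 2-jets of the curves. It holds when the $t_j$ are distinct and $s_j=t_j^{n+1}$. Indeed, for $(P,Q)\in\ker\ell_{n-1}$ the polynomial $P-t^{n+1}Q$ then has degree at most $2n-2$ and vanishes at the $2n$ points $t_j,\bar t_j$, so $P=Q=0$.

The condition is independent of coordinates and markings. A linear map $(ax+by,\,a'x+b'y)$ with determinant $\Delta$ sends $(t,s)$ to $\big(\frac{a'+b't}{a+bt},\frac{\Delta s}{(a+bt)^3}\big)$. This amounts to transforming $P$ and $Q$ as binary forms of degrees $n$ and $n-3$. A map tangent to the identity replaces $s_j$ by $s_j+P_0(t_j)$ with $P_0\in\cP_3$, by (\ref{eq:change}) below. This amounts to replacing $P$ by $P+P_0Q$. Conjugation and renumbering of the curves do not change the kernel.

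\begin{prop}\label{prop:moduli}
i) The $(n-1)$-equivalence class of a generic tuple is described by the following successive invariants, which form a complete system.
\begin{itemize}
\item In order $1$: the points $t_j$ of the upper half-plane modulo $PSL(2,\R)$.
\item In order $2$, if $n\ge3$: the class of $(s_j)$ in the real projectivization $\R P^{2n-5}$ of $\C^n/\ell_2(\cP_3\oplus0)$.
\item In order $m$, for $3\le m\le n-1$: the class of the coefficients of $x^m$ in $\C^n/\operatorname{im}\ell_m\cong\R^{2n-2m-1}$.
\end{itemize}
At each step the lower order terms are fixed in their class, and the invariants of order at most $k$ determine the $k$-equivalence class.\\
ii) A tuple which is $(n-1)$-equivalent to a generic one is $\infty$-equivalent to it.
\end{prop}

The proof rests on a rank computation.

\begin{lem}\label{lem:rank}
For a generic tuple, $\ell_m$ is injective for $m\le n-1$ and surjective for $m\ge n$.
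\end{lem}

{\it Proof}. Each $\ell_m$ is a restriction of $\ell_{m+1}$. So we only need to show that $\dim\ker\ell_n\le1$. To $(P,Q)\in\ker\ell_n$ associate the vector formed by the coefficient of $t^{n+1}$ in $P$ and that of $t^{n-2}$ in $Q$. This map is injective because $\ell_{n-1}$ is. For two elements of the kernel, $PQ'-P'Q$ has degree at most $2n-1$ and vanishes at all $t_j,\bar t_j$. It is therefore zero. Its coefficient of $t^{2n-1}$ is the determinant of the two associated vectors, so these are proportional. $\square$

\vspace{0.3cm}
{\it Proof of Proposition \ref{prop:moduli}}. Let $m\ge2$, and write $O(m)$ for terms of degree at least $m$. Consider
\begin{equation}\label{eq:psi}
\psi=\id+\,q\cdot(x,y)+(X,Y)+O(m+1).
\end{equation}
Here $X,Y$ are homogeneous of degree $m$ and $q$ is homogeneous of degree $m-2$. If $m=2$ we require $q=0$. Put $P(t)=Y(1,t)-tX(1,t)$ and $Q(t)=q(1,t)$. Then $P$ is an arbitrary element of $\cP_{m+1}$. It is zero exactly when $(X,Y)$ is a polynomial multiple of $(x,y)$.

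Let $(\tilde x,\tilde y)=\psi(x,\gamma_j(x))$, and let $\dot\gamma_j$ denote the derivative. Since $(\tilde x-x)^2=O(x^{m+1})$, we have
$$\tilde y-\gamma_j(\tilde x)=q\,(\gamma_j-x\dot\gamma_j)+Y-\dot\gamma_jX+O(x^{m+1}).$$
Also $\gamma_j-x\dot\gamma_j=-s_jx^2+\cdots$. Hence $\psi$ replaces $\gamma_j$ by
\begin{equation}\label{eq:change}
\gamma_j+\big(P(t_j)-s_jQ(t_j)\big)x^m+O(x^{m+1}).
\end{equation}

i) Linear parts act on the slopes through $PSL(2,\R)$, which gives the first step. An element of this group fixing two points of the upper half-plane is trivial. So a map preserving the 1-jets is $\lambda\psi$, with $\lambda\in\R^*$ and $\psi$ as in (\ref{eq:psi}) for $m=2$. It sends $s_j$ to $(s_j+P(t_j))/\lambda$. If $n\ge3$, then $\ell_2$ is injective, so $(s_j)\notin\ell_2(\cP_3\oplus0)$. This gives the second step.

We claim that, for $2\le m\le n-1$, the maps preserving the $m$-jets are exactly
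$$\id+\,q\cdot(x,y)+O(m+1),\qquad q\text{ homogeneous of degree }m-1 .$$
For $m=2$ the condition is $\ell_2(P,\lambda-1)=0$, that is, $\lambda=1$ and $P=0$. For $m\ge3$, by induction, the maps preserving the $(m-1)$-jets are those of the form (\ref{eq:psi}). By (\ref{eq:change}) they act on the coefficients of $x^m$ as the translations by $\operatorname{im}\ell_m$. Since $\ell_m$ is injective, such a map preserves the $m$-jets only when $P=Q=0$. This proves the claim, and gives the remaining steps.

ii) Suppose that the $(m-1)$-jets of the two tuples agree, where $m\ge n$. If $m\ge3$, then Lemma \ref{lem:rank} and (\ref{eq:change}) give a map (\ref{eq:psi}) which makes the $m$-jets agree. If $m=n=2$ the same holds with $q=0$, since evaluation at $t_1,t_2$ maps $\cP_3$ onto $\C^2$. The $m$-th correction is $\id+O(m-1)$, so the compositions converge formally. $\square$

\begin{cor}\label{cor:moduli}
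A generic singularity with $n\ge2$ singular points has exactly
$$\kappa(2n-2-\kappa),\qquad \kappa=\min(\lceil r/2\rceil,\,n-1),$$
moduli for $C^r$ equivalence, $1\le r\le\infty$. In particular it has $(n-1)^2$ smooth moduli. Any singularity which is $C^{2n-3}$ equivalent to it is $C^\infty$ equivalent to it. This is false with $C^{2n-4}$ in place of $C^{2n-3}$.
\end{cor}

{\it Proof}. Order $m$ contributes $2n-2m-1$ parameters for $1\le m\le n-1$, and higher orders contribute none. All tuples are realized, and there are only finitely many markings. So the first three assertions follow from Propositions \ref{prop:smooth} and \ref{prop:moduli}. The single parameter of order $n-1$ can be varied without changing the $C^{2n-4}$ type. (For $n=2$ this is Proposition \ref{prop:smooth} i).) $\square$

\vspace{0.3cm}
Finite determinacy itself holds far beyond the generic case.

\begin{prop}\label{prop:finite}
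The smooth type of $N$ is determined by its $C^r$ type for some finite $r$ if and only if the curves $\Gamma_j$ are pairwise distinct. In that case one can take $r=2d-3$, where
$$d=n+\max_j\sum_{i\ne j}\operatorname{ord}(\gamma_i-\gamma_j).$$
\end{prop}

{\it Proof}. Let the curves be distinct, and let $N'$ be $C^{2d-3}$ equivalent to $N$. By Proposition \ref{prop:smooth} we may assume that $\gamma'_j-\gamma_j=O(x^d)$. Let $\gamma_{n+j}$ and $\gamma'_{n+j}$ be the series with conjugate coefficients, and put
$$H(x,y)=\sum_{j=1}^{2n}(\gamma'_j-\gamma_j)\prod_{i\le2n,\ i\ne j}\frac{y-\gamma_i}{\gamma_j-\gamma_i}.$$
The denominator of each summand has order at most $d$. So $H$ is a power series of order at least $2n-1\ge3$, and it is real by symmetry. The diffeomorphism $(x,y+H)$ takes each $\Gamma_j$ to $\Gamma'_j$.

If two curves coincide, add a general multiple of $x^{k+1}$ to one of their series. This preserves the $C^{2k}$ type. It increases the number of distinct curves, which is a smooth invariant. $\square$

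\section{Affine structure and symplectic classification}

We first recall the form of the action functions, following \cite{VN,PT}. Fix a marking and a small $\epsilon>0$. In the chart at $p_j$, let $\sigma_j$ be the Lagrangian section $\{u=\epsilon\}$ and $\hat\sigma_j$ the Lagrangian section $\{v=\epsilon\}$. Put $\sigma_0=\sigma_n$ and
$$I_j=-\re(g_j\log g_j-g_j),\qquad\text{so that}\qquad dI_j=-\log|g_j|\,dG_j+\arg g_j\,dy .$$
The branches are continued from the positive $x$-axis, where we take $\arg g_j=0$.

By (\ref{eq:flow}), $\sigma_j=-\re(\log(g_j/\epsilon^2)\,dg_j)\cdot\hat\sigma_j$. The sections $\hat\sigma_j$ and $\sigma_{j-1}$ pass through the same cylinder, so they differ by a smooth closed 1-form. Hence
$$\sigma_j=dJ_j\cdot\sigma_{j-1},\qquad J_j=I_j+S_j,$$
with $S_j$ smooth and $S_j(0)=0$. The period lattice $\Lambda$, which defines the affine structure, is generated by $2\pi\,dy$ and $dI$, where
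$$I=\sum J_j=\sum I_j+S,\qquad S=\sum S_j .$$
The function $S$ is determined by the $g_j$ modulo $2\pi\Z\,y$. One turn around $0$ adds $2\pi ny$ to $I$, which is the monodromy formula of \cite{Zung}.

Call an equivalence {\it symplectic} if it is a symplectic $C^1$ diffeomorphism outside the singular leaf. This makes sense in the class $C^0$, and has the usual meaning in the classes $C^r$, $r\ge1$.

\begin{prop}\label{prop:symp}
Let $0\le r<\infty$, and let $N$ and $N'$ both have $n$ singular points. There is a symplectic equivalence of class $C^r$ between them if and only if, for some markings and in the coordinates $x=G_1$, $x'=G'_1$:\\
1) $G_j$ and $G'_j$ have the same $(r+1)$-jet, for $j=2,\dots,n$;\\
2) $S$ and $S'$ have the same $r$-jet, modulo $2\pi\Z\,y$.
\end{prop}

For $r=\infty$ the same statement is the theorem of Pelayo and Tang \cite{PT}, who also show that all values of the invariants occur. So the number of symplectic moduli in the class $C^r$ is $\frac12(n-1)(r+1)(r+4)+\frac12r(r+3)$.

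Before the proof we construct the map between the orbit spaces. Identify $B$ and $B'$ by means of coordinates $(x,y)$ and $(x',y')$ attached to the markings. The differences $K_j=I'_j-I_j$ and $K=I'-I$ are single-valued, and
\begin{equation}\label{eq:K}
K_j=-\int_{G_j}^{G'_j}\log|s+iy|\,ds=(G'_j-G_j)\big(L+\cO(0,0)\big).
\end{equation}
The second equality holds because every convex combination of $g_j$ and $g'_j$ is a local coordinate. We also have
$$\partial_xI'_j=a'_jL+\cO(0,0),\qquad \partial_xI'=A'L+\cO(0,0),\qquad A'=\sum a'_j>0 .$$

\begin{lem}\label{lem:base}
If $K\in\cO(r+1,0)$ with $r\ge0$, there is $h\in\cO(r+1,-1)$ such that $\psi=(x+h,y)$ satisfies $I'\circ\psi=I$. Thus $\psi$ is a $C^{r+1}$ diffeomorphism, smooth outside $0$, which preserves the integral affine structures.
\end{lem}

{\it Proof}. The equation to be solved is
\begin{equation}\label{eq:h}
h\int_0^1\partial_xI'(x+sh,y)\,ds=-K .
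\end{equation}
Put $c=\rho w$ and $h=\rho\eta$, with $\frac12\le|w|\le2$ and $|\eta|\le\frac14$. The equation becomes
$$\eta\,\big(A'+\delta_\rho(w,\eta)\big)=-\frac{K(\rho w)}{\rho\,|\log\rho|}.$$
As $\rho\to0$, the function $\delta_\rho$ is $O(1/|\log\rho|)$ with all its derivatives. The right hand side is $O(\rho^r/|\log\rho|)$ with all its derivatives. By the implicit function theorem there is a unique solution $\eta(w)$, and it obeys the same bounds as the right hand side. By uniqueness the solutions for different $\rho$ fit together, and the bounds say that $h\in\cO(r+1,-1)$. $\square$

\begin{cor}\label{cor:affine}
The affine structures of any two singularities with $n$ singular points are isomorphic by a $C^1$ diffeomorphism $(B,0)\to(B',0)$.
\end{cor}

{\it Proof}. Use the coordinates $x=\sum G_j$ and $x'=\sum G'_j$. The terms containing $L$ cancel in the sum of the equations (\ref{eq:K}), so $K\in\cO(1,0)$. Apply Lemma \ref{lem:base} with $r=0$. $\square$

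\vspace{0.3cm}
{\it Proof of Proposition \ref{prop:symp}}. We write $\psi_*$ for the action of $\psi$ on covectors.

{\it Sufficiency}. Add a multiple of $2\pi y$ to $S'_1$ so that $S'-S=O(|c|^{r+1})$. By 1) and (\ref{eq:K}), $K_j\in\cO(r+2,1)$. Thus $K=S'-S+\sum K_j$ is of class $C^{r+1}$ and lies in $\cO(r+1,0)$. Let $\psi$ be given by Lemma \ref{lem:base}. From (\ref{eq:h}),
$$I'_j\circ\psi-I_j=K_j-K\,\frac{\int_0^1\partial_xI'_j(x+sh,y)\,ds}{\int_0^1\partial_xI'(x+sh,y)\,ds}
=K_j-\frac{a'_j}{A'}K+\cO(r+1,-1).$$
Therefore the functions $E_j=J'_j\circ\psi-J_j$ are of class $C^{r+1}$ near $0$. Their sum is zero.

Since $\psi_*\Lambda=\Lambda'$, the formula $\Psi(\alpha\cdot\sigma_0(c))=\psi_*\alpha\cdot\sigma'_0(\psi(c))$ defines a smooth symplectomorphism over $c\ne0$. For each $j$ it satisfies
\begin{equation}\label{eq:Psi}
\Psi(\alpha\cdot\sigma_j(c))=\psi_*(\alpha-\beta_j)\cdot\sigma'_j(\psi(c)),\qquad\beta_j=d(E_1+\dots+E_j).
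\end{equation}
The right hand side is of class $C^r$ up to $c=0$. The map $(\alpha,c)\mapsto\alpha\cdot\sigma_j(c)$ is a local diffeomorphism whose image contains $C_j$. So $\Psi$ extends in the class $C^r$ across $C_j$, and maps it bijectively onto $C'_j$.

Put $\Psi(p_j)=p'_j$. To study $\Psi$ there, use the coordinates $z=g_j$ and $z'=g'_j$. Then $\psi$ reads $z'=z+h_j(z)$, with $h_j\in\cO(r+1,-1)$ real. Hence $\psi_*dy=dy$ and $\psi_*\re\,dz=\re((1+e)\,dz')$, where $e\in\cO(r,-1)$. A point $w=(u,v)$ with $u\ne0$ equals $\re(\log(u/\epsilon)\,dz)\cdot\sigma_j(z)$. So (\ref{eq:flow}) and (\ref{eq:Psi}) give
$$u'=u\,\exp\big(b+e\log|u|\big),\qquad v'=\Big(v+\frac{h_j}{u}\Big)\exp\big(-b-e\log|u|\big).$$
Here $b$ is a $C^r$ function, and $b,e,h_j$ are evaluated at $z=uv$. We use these formulas in the sector $|v|\le2|u|$, where $|u|$ is comparable with $|w|$.

If $r=0$, then $e\log|u|$ is bounded, because $|uv|\le|u|$. Also $h_j/u=O(|v|)$. So $(u',v')\to0$ as $w\to0$.

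Let $r\ge1$ and $l\le r$. By the chain rule, the derivatives of order $l$ of $e(uv)$ are $O(|w|^{2r-l})$, and those of $h_j(uv)$ are $O(|w|^{2r+2-l})$. In the sector, the derivatives of order $l$ of $e\log|u|$ and $h_j/u$ are therefore $O(|w|^{2r-l}|\log|w||)$, and tend to zero. Thus all derivatives of $\Psi$ of order at most $r$ have limits as $w\to0$ in the sector.

The sections $\hat\sigma_j,\hat\sigma'_j$ differ from $\sigma_{j-1},\sigma'_{j-1}$ by smooth forms. So they satisfy a relation like (\ref{eq:Psi}), with a $C^r$ form in place of $\beta_j$. The same argument then applies in the sector $|u|\le2|v|$. The two sectors overlap, so the limits agree, and $\Psi$ is of class $C^r$ at $p_j$.

Finally, $\Psi$ is a continuous bijection between compact saturated neighborhoods, hence a homeomorphism. If $r\ge1$ it is symplectic everywhere by continuity, so its inverse is $C^r$.

{\it Necessity}. Let $\Psi$ be a symplectic equivalence of class $C^r$. Over $c\ne0$ we have $\Psi(\alpha\cdot p)=\psi_*\alpha\cdot\Psi(p)$ and $\psi_*\Lambda=\Lambda'$. Also $\Psi$ maps cylinders to cylinders, since the singular points are those at which $N$ is not a topological surface.

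We first show that $\psi$ is of class $C^{r+1}$. Near the cylinders the action is locally free. So for small $c$ and small $\alpha=\alpha_1dx+\alpha_2dy$ we have
$$\Psi(\alpha\cdot\sigma_0(c))=\beta(\alpha,c)\cdot\Psi(\sigma_0(c)),$$
where $\beta$ is of class $C^r$ and $\beta(0,c)=0$. For $c\ne0$ the difference $\beta-\psi_*\alpha$ lies in $\Lambda'$. It is continuous in $\alpha$ and vanishes at $\alpha=0$, so it is zero. Hence the matrix of $\psi_*$ extends to $c=0$ in the class $C^r$. The limit is invertible because $\Psi$ is injective. So $\psi$ is a $C^{r+1}$ diffeomorphism, and $\Psi$ intertwines the actions on $N$ and $N'$ as well.

The part of $\Lambda$ fixed by the monodromy is $2\pi\Z\,dy$, so $y'\circ\psi=\pm y$. Mark $N'$ so that $y'\circ\psi=y$, $\psi$ preserves orientation, and $\Psi(p_1)=p'_1$. Then $\Psi(C_j)=C'_j$ for all $j$. Consequently $\Psi(\sigma_j(c))$ differs from $\sigma'_j(\psi(c))$ by the action of a covector which is $C^r$ in $c$. Comparing consecutive sections over a slit disk, we obtain
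$$d(J'_j\circ\psi-J_j)=m_j\,dI+(\text{a form of class }C^r\text{ near }0),\qquad m_j\in\Z .$$
Evaluate on $\partial_x$, divide by $L$, and let $c\to0$. This gives $\tilde a_j-a_j=m_jA$, where $A=\sum a_j$ and $\tilde a_j=\partial_x(G'_j\circ\psi)(0)>0$. Since $\psi_*\Lambda=\Lambda'$, we have $\psi^*dI'\equiv\pm dI$ modulo $2\pi\Z\,dy$. The same limit gives $\sum\tilde a_j=\pm A$, so the sign is $+$. Hence $|\tilde a_j-a_j|<A$, and $m_j=0$.

It follows that $W_j=I'_j\circ\psi-I_j$ is of class $C^{r+1}$. On the other hand, as in (\ref{eq:K}),
$$W_j=H_j\,(L+O(1)),\qquad H_j=G'_j\circ\psi-G_j .$$
Suppose that the $(r+1)$-jet of $H_j$ is non-zero, with lowest degree $d$. Along a suitable ray, $W_j$ is then asymptotic to a non-zero multiple of $|c|^dL$. This is impossible for a $C^d$ function. So $H_j=o(|c|^{r+1})$ and $W_j=o(|c|^r)$.

With $x=G_1$ and $x'=G'_1$, the case $j=1$ says that $\psi=\id+o(|c|^{r+1})$. The other values of $j$ then give 1). Finally, $I'\circ\psi-I\in2\pi\Z\,y$ gives $S'\circ\psi-S\equiv-\sum W_j=o(|c|^r)$ modulo $2\pi\Z\,y$, which is 2). $\square$

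\section{Examples and remarks}

1. {\it One singular point}. For $n=1$ and $r=0$ the conditions of Proposition \ref{prop:symp} are empty. Thus the focus-focus leaves of the spherical pendulum and of the champagne bottle have neighborhoods related by a leaf-preserving homeomorphism, which is symplectic outside these leaves. In the class $C^r$, exactly the $r$-jet of V\~u Ng\d{o}c's series survives as an invariant.

2. {\it Symplectic equivalences of class $C^0$}. For general $n$, write $G_j=a_jx+b_jy+\cdots$ with $x=G_1$. The $2n-2$ invariants are $a_j,b_j$ for $j\ge2$. They record the eigenvalues $\pm(1\pm ib_j)/a_j$ of the linearized flow of $G_1$ at $p_j$.

3. {\it The holomorphic model}. In the model of \cite{Zung} all the curves $\Gamma_j$ coincide, so this model is not finitely determined when $n\ge2$. Take $n=2$, $\gamma_1=ix$ and $\gamma_2=ix+x^{k+1}$ with $k\ge1$. The resulting singularity is $C^{2k}$ equivalent to the model, but not $C^{2k+1}$ equivalent to it.

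4. {\it Three and four points}. For $n=3$ a generic singularity has $3$ moduli in the classes $C^1$ and $C^2$, and $4$ from $C^3$ on. For $n=4$ it has $5$ moduli in $C^1$ and $C^2$, then $8$ in $C^3$ and $C^4$, and $9$ from $C^5$ on.

The case $r=\infty$ of Proposition \ref{prop:smooth} ii) is a reformulation of the classification by gluing maps in \cite{BI}. The ``$C^k$-invariants'' of that paper are invariants of $k$-jets of gluing maps. Its Proposition 3.27 shows that their generic number is bounded in $k$. Our Proposition \ref{prop:smooth} shows that they are complete invariants for equivalences of class $C^{2k-1}$, and also of class $C^{2k}$.

The curves $\Gamma_j$ and their conjugates form a plane curve with $2n$ smooth branches. The number $(n-1)^2$ is the generic number of moduli found by Granger \cite{Granger} for complex curves with $2n$ smooth transversal branches. Normal forms for such curves are given in \cite{GP,HH}, and the rank $2m+1$ of Lemma \ref{lem:rank} also appears in \cite{HH}. Proposition \ref{prop:moduli} is a real counterpart of these results, with an explicit genericity condition. We proved it directly, so that no comparison between real and complex equivalence is needed.

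The construction of $\Psi$ from Lagrangian sections follows \cite{VN,PT}, where the two systems differ by flat terms. What is added here is the solution of $I'\circ\psi=I$ when they differ at a finite order, together with the exact regularity of $\psi$ and $\Psi$. The different problem of classifying the singular affine structures on the smooth base is studied by Tang \cite{Tang}.

\end{document}
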